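\documentclass{amsart}
\usepackage{amssymb}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\pt}{pt}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\dn}{^{\downarrow}}
\newcommand{\tR}{\widetilde{R}}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}{Claim}
\newtheorem*{HT}{Hochster's Theorem}
\newtheorem*{WT}{Wehrung's Theorem}
\newtheorem*{thm}{Theorem}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title[Prime spectra]{A noncommutative Hochster theorem\\
for spaces of weight $\aleph_1$}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Hochster determined the topological spaces that are prime spectra of
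commutative rings. We solve the corresponding problem for associative
rings, not necessarily unital, among all spaces of weight at most
$\aleph_1$: such a space is a prime spectrum if and only if it is a
$G_\delta$ subspace of a locally compact sober space. No separation or
coherence is assumed.

The condition is necessary in every weight. Its sufficiency is obtained
from von Neumann regular rings, and we construct a prime spectrum of weight
$\aleph_2$ that cannot be obtained from them in this way. Sufficiency in
weights above $\aleph_1$ is reduced to a problem on algebraic lattices,
which we leave open.
\end{abstract}

\maketitle

\section*{Introduction}

M. Hochster gives in \cite{Hoch69} the following description of the
Zariski topologies of commutative algebra:

\begin{HT}
A topological space is homeomorphic to the prime spectrum of a commutative
unital ring if and only if it is \emph{spectral}, that is, it is compact
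and sober and its compact open subsets form a basis closed under finite
intersections.
\end{HT}

The prime ideals of an arbitrary ring carry a Zariski topology as well,
and one may ask which spaces arise. They are sober (see \cite{FFJ22}), but
they need not be spectral; the comparison with spectral spaces is studied
by L. P. Belluce \cite{Bell91} and by I. Klep and M. Tressl \cite{KlTr07}.
The closest earlier representation result known to us is the main theorem
of \cite{Wehr00}, the countable case of which is due to G. M. Bergman
\cite{Berg86}:

\begin{WT}
Every distributive algebraic lattice with at most $\aleph_1$ compact
elements is isomorphic to the ideal lattice of a von Neumann regular ring.
\end{WT}

This accounts for the sober spaces of weight at most $\aleph_1$ that have
a basis of compact open sets. It fails at $\aleph_2$, see \cite{Wehr99}.

In this paper, we determine \emph{all} the prime spectra of weight at most
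$\aleph_1$. Following M. de Brecht, J. Goubault-Larrecq, X. Jia, and
Z. Lyu \cite{BGJL19}, call a space \emph{LCS-complete}, if it is
homeomorphic to a $G_\delta$ subspace of a locally compact sober space.
This class contains the \v Cech-complete spaces and the continuous
domains.

\begin{thm}
The prime spectrum of every ring is LCS-complete. Conversely, every
LCS-complete space of weight at most $\aleph_1$ is homeomorphic to the
prime spectrum of a locally nilpotent ring.
\end{thm}

The first assertion (Theorem~\ref{T:Nec}) carries no restriction on
cardinality. The difficulty is that primeness consists of one infinitary
condition for each pair of elements, while only countably many open sets
are available to express all of them. For the second assertion
(Theorem~\ref{T:Main}), we embed the space as a $G_\delta$ into a space
covered by Wehrung's Theorem, and we prove that a $G_\delta$ subspace of a
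prime spectrum is again a prime spectrum (Theorem~\ref{T:Gdelta}).

We do not know whether the converse holds in weights above $\aleph_1$, and
we do not determine which of these spaces come from unital rings.
Corollary~\ref{C:Red} reduces the first question to algebraic lattices. In
Section~\ref{S:Ex}, we show that regular rings cannot suffice for it:
there is a unital ring whose prime spectrum has weight $\aleph_2$ and is
not a $G_\delta$ subspace of the spectrum of any regular ring.

\section*{Notation and terminology}

Rings are associative and need not have a unit. Ideals are two-sided,
$(x)$ is the ideal generated by $x$, and $\Id R$ is the lattice of ideals
of $R$. A proper ideal $P$ is \emph{prime}, if $IJ\subseteq P$ implies
$I\subseteq P$ or $J\subseteq P$, for all ideals $I$ and $J$;
equivalently, $xRy\not\subseteq P$ whenever $x,y\notin P$. The space
$\Spec R$ consists of the prime ideals, and its open sets are the sets
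\[
D(I)=\{P\in\Spec R\colon I\not\subseteq P\}\qquad(I\in\Id R).
\]
We write $D(x)$ for $D((x))$. The lattice of open sets is isomorphic to
the lattice of \emph{semiprime} ideals, that is, of intersections of prime
ideals.

Compactness does not include any separation axiom. A space is
\emph{locally compact}, if every point has a basis of compact
neighborhoods, and \emph{sober}, if every irreducible closed set is the
closure of a unique point. For open sets $u$ and $v$, we write $v\ll u$,
if some compact set lies between $v$ and $u$.

For a frame $L$, we denote by $\pt L$ the sober space of all completely
prime filters of $L$, with open sets $\{F\colon a\in F\}$, for $a\in L$.
We use the following standard results, for which we refer to
\cite{GHKLMS}.
\begin{itemize}
\item The range of an idempotent self-map of a power set that preserves
directed unions is a continuous lattice.

\item (Hofmann--Lawson) If $L$ is a distributive continuous lattice, then
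$\pt L$ is locally compact, and its lattice of open sets is isomorphic
to~$L$.

\item (Hofmann--Mislove) If $\mathcal F$ is a Scott-open filter of open
subsets of a sober space, then $\bigcap\mathcal F$ is compact, and every
open set containing it belongs to~$\mathcal F$.
\end{itemize}

A ring is \emph{regular}, if $x\in xRx$ for all $x$. In that case
$IJ=I\cap J$ for all ideals $I$ and $J$, every ideal is semiprime, and
every finitely generated ideal is principal. Thus $\Spec R$ is
homeomorphic to $\pt\Id R$, and its compact open subsets are the sets
$D(x)$.

\section{Formal covers}\label{S:Covers}

We fix a ring $R$ in this section and the next. For an ideal $J$ and a
real number $t\geq0$, put $J^{[t]}=J^{\lceil 2^t\rceil}$. By the
pigeonhole principle, any ideals $J_1,\dots,J_r$ satisfy
\begin{equation}\label{Eq:Pig}
(J_1+\dots+J_r)^{rm}\subseteq J_1^m+\dots+J_r^m\qquad(m\geq1).
\end{equation}

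\begin{lemma}\label{L:Split}
If $J^N\subseteq J_1+\dots+J_r$, $t'\geq0$, and $2^{t-t'}\geq2Nr$, then
$J^{[t]}\subseteq J_1^{[t']}+\dots+J_r^{[t']}$.
\end{lemma}

\begin{proof}
Put $m=\lceil2^{t'}\rceil$. Then $m\leq2^{t'+1}$, thus $2^t\geq Nrm$. Now
apply (\ref{Eq:Pig}).
\end{proof}

We shall build a locally compact space from formal names for open subsets
of $\Spec R$. Common refinements of covers are adjoined freely, in the
spirit of the free distributive extensions of M. Plo\v s\v cica and
J. T\r uma \cite{PlTu98}. In addition, each name carries a deadline, after
which it has to be approximated by finitely generated ideals.

\begin{definition}
Let $n$ be a positive integer. We define inductively the \emph{terms of
level $n$}. Each term $s$ has an ideal $J(s)$, an \emph{exponent}
$\alpha(s)$, and a \emph{deadline}~$d(s)$.
\begin{itemize}
\item[(i)] If $H$ is a finitely generated ideal and $\alpha$ is a positive
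rational number, then $(H,\alpha)_n$ is a term of level $n$, called an
\emph{atom}. It has ideal $H$, exponent $\alpha$, and deadline $n$.

\item[(ii)] If $s$ and $t$ are terms of level $n$,
$\alpha\geq\alpha(s),\alpha(t)$ is rational, and $d\geq d(s),d(t)$ is an
integer, then $\langle s,t,\alpha,d\rangle$ is a term of level $n$. It has
ideal $J(s)\cap J(t)$, exponent $\alpha$, and deadline $d$.
\end{itemize}
We denote by $\Sigma$ the set of all terms of all levels.
\end{definition}

Note that the deadline of a term is never smaller than its level.

\begin{definition}
The relations $c\lhd_N(a_1,\dots,a_r)$, where $N$ and $r$ are positive
integers and $c,a_1,\dots,a_r$ are terms of the same level, are generated
by the following rules:
\begin{itemize}
\item[(C1)] $c\lhd_1(c)$; and $c\lhd_N\vec a$ implies
$c\lhd_{N+1}\vec a$.

\item[(C2)] $(H,\alpha)_n\lhd_1((H_1,\beta)_n,\dots,(H_r,\beta)_n)$, if
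$H\subseteq\sum_iH_i$ and either $2^{n(\alpha-\beta)}\geq2r$, or $r=1$ and
$\beta\leq\alpha$.

\item[(C3)] $\langle s,t,\alpha,d\rangle\lhd_1(s)$ and
$\langle s,t,\alpha,d\rangle\lhd_1(t)$.

\item[(C4)] If $c\lhd_N(a_1,\dots,a_r)$ and $c\lhd_N(b_1,\dots,b_q)$, then
\[
c\lhd_{2N}\bigl(\langle a_i,b_j,\beta,d\rangle\bigr)_{i\leq r,\ j\leq q},
\]
provided that these are terms, $d\geq d(c)$, and
$2^{d(\alpha(c)-\beta)}\geq4Nrq$.

\item[(C5)] If $c\lhd_N(a_1,\dots,a_r)$ and $a_i\lhd_N\vec b_i$ for all
$i$, then $c\lhd_{rN^2}\vec b$, where $\vec b$ is the concatenation of the
$\vec b_i$.
\end{itemize}
We write $c\lhd\vec a$, if $c\lhd_N\vec a$ for some $N$.
\end{definition}

\begin{lemma}\label{L:Sound}
If $c\lhd_N(a_1,\dots,a_r)$, then $J(c)^N\subseteq\sum_iJ(a_i)$, and
$\alpha(a_i)\leq\alpha(c)$ for all $i$.
\end{lemma}

\begin{proof}
We argue by induction on the derivation. For (C4), use the inclusion
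$J(a_i)J(b_j)\subseteq J(a_i)\cap J(b_j)$. For (C5), use (\ref{Eq:Pig})
with $m=N$. The other cases are immediate.
\end{proof}

Different levels are related as follows.

\begin{definition}
Let $s'$ be a term of level $n$ and let $s$ be a term of smaller level,
with exponent $\alpha$. By induction on $s$, we let $s'\sqsubset s$ hold
in exactly the following two cases:
\begin{itemize}
\item[(i)] $d(s)\leq n$, and $s'=(H,\alpha)_n$ with
$H\subseteq J(s)^{[n\alpha]}$.

\item[(ii)] $s=\langle t,u,\alpha,d\rangle$ with $d>n$, and
$s'=\langle t',u',\alpha,d\rangle$ with $t'\sqsubset t$ and
$u'\sqsubset u$.
\end{itemize}
We denote by $\sqsubseteq$ the reflexive and transitive closure of
$\sqsubset$.
\end{definition}

An immediate induction shows that if $s'\sqsubseteq s$ and $s'$ has level
$n$, then
\begin{equation}\label{Eq:Lift}
J(s')\subseteq J(s),\qquad\alpha(s')=\alpha(s),\qquad
d(s')=\max\{n,d(s)\}.
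\end{equation}
The point of the next lemma is that neither $N$ nor $r$ increases, so that
no deadline has to be postponed.

\begin{lemma}\label{L:Lift}
If $c\lhd_N(a_1,\dots,a_r)$ and $c'\sqsubseteq c$, then there are terms
$a'_i\sqsubseteq a_i$ such that $c'\lhd_N(a'_1,\dots,a'_r)$.
\end{lemma}

\begin{proof}
It suffices to prove the statement with $\sqsubset$ in place of
$\sqsubseteq$. Let $n$ be the level of $c'$, and put $\alpha=\alpha(c)$.

Consider first the following special case: $c$ and the $a_i$ have
deadlines at most $n$, the $a_i$ have a common exponent $\beta$, and
either $2^{n(\alpha-\beta)}\geq2Nr$ or $N=r=1$. Then $c'=(H,\alpha)_n$,
and by Lemmas \ref{L:Split} and \ref{L:Sound},
\[
H\subseteq J(c)^{[n\alpha]}\subseteq\sum_iJ(a_i)^{[n\beta]}.
\]
Since $H$ is finitely generated, there are finitely generated ideals
$H_i\subseteq J(a_i)^{[n\beta]}$ such that $H\subseteq\sum_iH_i$. By (C2)
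and (C1), the atoms $a'_i=(H_i,\beta)_n$ are as required.

Now we argue by induction on the derivation of $c\lhd_N\vec a$. Rules (C1)
and (C5) are handled by the induction hypothesis. Rule (C2) falls under
the special case, and so do (C3) and (C4) when $d\leq n$. If $d>n$, then
the case of (C3) follows from the definition of $\sqsubset$.

There remains (C4) with $d>n$. In the notation of that rule, the induction
hypothesis yields $a'_i\sqsubset a_i$ and $b'_j\sqsubset b_j$ such that
$c'\lhd_N(a'_1,\dots,a'_r)$ and $c'\lhd_N(b'_1,\dots,b'_q)$. By
(\ref{Eq:Lift}), the exponents are unchanged, and the deadlines of $c'$,
$a'_i$, $b'_j$ are at most $d$. Hence (C4) applies to $c'$, with the same
$\beta$ and $d$. Finally,
$\langle a'_i,b'_j,\beta,d\rangle\sqsubset\langle a_i,b_j,\beta,d\rangle$.
\end{proof}

For $c\in\Sigma$ and $A\subseteq\Sigma$, write $c\prec A$, if there is a
relation $c\lhd(a_1,\dots,a_r)$ such that each $a_i$ satisfies
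$\alpha(a_i)<\alpha(c)$ and $a_i\sqsubseteq a$ for some $a\in A$. We write
$c\prec a$ for $c\prec\{a\}$.

\begin{lemma}\label{L:Prec}
The following properties hold:
\begin{itemize}
\item[\rm(a)] If $c\prec A$, and $a\prec B$ for all $a\in A$, then
$c\prec B$.

\item[\rm(b)] If $c\prec A$ and $c\prec B$, then $c\prec C$ for a set $C$
with the following property: every $e\in C$ satisfies
$\alpha(e)>\alpha(c)-1$, and there are $a\in A$ and $b\in B$ such that
$e\prec a$, $e\prec b$, and $J(e)\subseteq J(a)\cap J(b)$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) follows from Lemma~\ref{L:Lift}, (C1), and (C5).

(b) Let $c\lhd_N\vec a$ and $c\lhd_N\vec b$ witness the assumptions. Pick
a rational number $\beta<\alpha(c)$ that is larger than $\alpha(c)-1$ and
than all $\alpha(a_i)$ and $\alpha(b_j)$. Then (C4) applies for all large
enough $d$. By (C3) and (\ref{Eq:Lift}), the set $C$ of all
$\langle a_i,b_j,\beta,d\rangle$ is as required.
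\end{proof}

\section{Prime spectra are LCS-complete}\label{S:Nec}

For $A\subseteq\Sigma$, put $A\dn=\{c\in\Sigma\colon c\prec A\}$, and let
$L$ be the set of all the $A\dn$, ordered by inclusion.

\begin{proposition}\label{P:Frame}
The poset $L$ is a distributive continuous lattice, in which binary meets
are intersections. Furthermore, $A\dn=\bigvee_{a\in A}\{a\}\dn$ for all
$A\subseteq\Sigma$.
\end{proposition}

\begin{proof}
The map $A\mapsto A\dn$ preserves directed unions. It is idempotent, by
Lemma~\ref{L:Prec}(a), and by Lemma~\ref{L:Prec}(b) with $B=A$. Hence $L$
is a continuous lattice, with joins given by
$\bigvee_iU_i=(\bigcup_iU_i)\dn$.

For $U,V,V'\in L$ and $A\subseteq\Sigma$, Lemma~\ref{L:Prec}(b) yields
\begin{gather*}
U\cap V\subseteq(U\cap V)\dn,\qquad
A\dn\subseteq\Bigl(\bigcup_{a\in A}\{a\}\dn\Bigr)\dn,\\
U\cap(V\cup V')\dn\subseteq\bigl((U\cap V)\cup(U\cap V')\bigr)\dn.
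\end{gather*}
The reverse inclusions follow from monotonicity and idempotence.
\end{proof}

\begin{theorem}\label{T:Nec}
The prime spectrum of every ring is LCS-complete.
\end{theorem}

\begin{proof}
Let $\Sigma_k$ be the set of all terms whose level and exponent are both
at least $k$. Put $W_k=\Sigma_k\dn$, and note that
$W_k\subseteq\Sigma_k$. Put $O=\{s\colon J(s)=0\}\dn$ and
\[
X=\{F\in\pt L\colon O\notin F,\text{ and }W_k\in F\text{ for all }k\}.
\]
Then $X$ is a $G_\delta$ subset of a closed subspace of $\pt L$. That
closed subspace is locally compact and sober, so it suffices to prove that
$X$ is homeomorphic to $\Spec R$.

For a prime ideal $P$, put
\[
F_P=\{U\in L\colon J(s)\not\subseteq P\text{ for some }s\in U\}.
\]
Let $s_1$ and $s_2$ be terms whose ideals are not contained in $P$. Pick
$n>d(s_1),d(s_2)$, a rational $\alpha>\alpha(s_1),\alpha(s_2)$, and an
element $x\notin P$ that lies in both ideals $J(s_i)^{[n\alpha(s_i)]}$.
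The atom $c=((x),\alpha)_n$ satisfies $J(c)\not\subseteq P$. It also
satisfies $c\prec s_i$ for $i=1,2$, by (C2), because
$((x),\alpha(s_i))_n\sqsubset s_i$. Hence $F_P$ is closed under binary
meets. Together with Lemma~\ref{L:Sound} and (\ref{Eq:Lift}), this also
shows that for all $A\subseteq\Sigma$,
\[
A\dn\in F_P\quad\text{if and only if}\quad P\in\bigcup_{s\in A}D(J(s)).
\]
It follows that $F_P$ is a completely prime filter, that it belongs to
$X$, and that $P\mapsto F_P$ is a topological embedding.

Conversely, let $F\in X$, and put $G=\{s\in\Sigma\colon\{s\}\dn\in F\}$.
By Proposition~\ref{P:Frame}, $A\dn\in F$ if and only if $A$ meets $G$. In
particular, an element of $L$ belongs to $F$ if and only if it meets $G$.
Thus $G$ is nonempty, it contains no term with zero ideal, and it has the
following properties:
\begin{itemize}
\item[(i)] If $c\in G$ and $c\prec A$, then $A$ meets $G$.

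\item[(ii)] For all $s,t\in G$ and all $k$, there exists
$c\in G\cap\Sigma_k$ such that $c\prec s$ and $c\prec t$.
\end{itemize}

\begin{claim}\label{Cl:Atom}
For all $s,t\in G$ and all $k$, the set $G$ contains an atom
$(H,\alpha)_n$ such that $n,\alpha\geq k$ and
$H\subseteq(J(s)\cap J(t))^{[n\alpha]}$.
\end{claim}

Indeed, by (ii) for $k+1$, Lemma~\ref{L:Prec}(b), and (i), there exists
$e\in G$ such that $J(e)\subseteq J(s)\cap J(t)$ and $\alpha=\alpha(e)$ is
at least $k$. By (ii), there exists $c\in G$, of level $n>k,d(e)$, such
that $c\prec e$. Let $c\lhd(a_1,\dots,a_r)$ witness this. Then
$c\prec\{a_1,\dots,a_r\}$, thus some $a_i$ belongs to $G$. Its level
exceeds that of $e$, so $a_i\sqsubset u\sqsubseteq e$ for some $u$. By
(\ref{Eq:Lift}), $d(u)\leq n$, $\alpha(u)=\alpha$, and
$J(u)\subseteq J(e)$. Hence $a_i$ is an atom of the required form.

\begin{claim}\label{Cl:Cover}
Let $s,t\in G$ and let $A$ be a nonempty set of terms. If some power of
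$J(s)\cap J(t)$ is contained in $\sum_{a\in A}J(a)$, then $A$ meets $G$.
\end{claim}

Indeed, by Claim~\ref{Cl:Atom}, there is an atom $s_0\in G$ whose ideal is
contained in that power. Hence $J(s_0)\subseteq J(a_1)+\dots+J(a_r)$ for
some $a_1,\dots,a_r\in A$. Let $\beta$ be the largest of the
$\alpha(a_i)$. By Claim~\ref{Cl:Atom} again, $G$ contains an atom
$c=(H,\alpha)_n$ such that $H\subseteq J(s_0)^{[n\alpha]}$,
$2^{n(\alpha-\beta)}\geq2r$, and $n>d(a_i)$ for all $i$. By
Lemma~\ref{L:Split}, $H\subseteq\sum_iH_i$ for some finitely generated
ideals $H_i\subseteq J(a_i)^{[n\beta]}$. By (C2) and (C5), we have
$c\lhd((H_i,\alpha(a_i))_n)_{i\leq r}$. Since
$(H_i,\alpha(a_i))_n\sqsubset a_i$, we obtain $c\prec A$, and (i) applies.

Now put $\hat x=((x),1)_1$ for $x\in R$, and
$P=\{x\in R\colon\hat x\notin G\}$. Then $0\in P$, and $P$ is an ideal by
Claim~\ref{Cl:Cover}. Since $J(s)=\sum_{x\in J(s)}(x)$, the same claim
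shows that a term $s$ belongs to $G$ if and only if
$J(s)\not\subseteq P$. In particular, $P$ is proper. If $x,y\notin P$,
then the inclusion $((x)\cap(y))^2\subseteq\sum_{z\in(x)(y)}(z)$ and
Claim~\ref{Cl:Cover} yield $(x)(y)\not\subseteq P$. Therefore, $P$ is
prime and $F=F_P$.
\end{proof}

\section{$G_\delta$ subspaces of prime spectra}\label{S:Gdelta}

Define the \emph{Zimin words} over the alphabet $\omega$ by $Z_0=0$ and
$Z_{n+1}=Z_n\,(n+1)\,Z_n$. Let $M$ be the set of all their nonempty
factors, and let $h(w)$ be the largest letter of $w\in M$. For $m>n$, the
word $Z_m$ consists of copies of $Z_n$ separated by single letters larger
than $n$. This gives the following properties:
\begin{itemize}
\item[(Z1)] For all $u,v\in M$, there exists $w\in M$ such that
$uwv\in M$.

\item[(Z2)] Each $w\in M$ is a factor of all sufficiently long words of
$M$.

\item[(Z3)] In a word of $M$, the factor lying between two consecutive
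occurrences of letters larger than $n$ is $Z_n$.
\end{itemize}
The monomial algebra with basis $M$ is a familiar example of a prime,
locally nilpotent algebra. We use it with coefficients taken, as in a Rees
algebra, from a descending sequence of ideals.

\begin{theorem}\label{T:Gdelta}
Let $R$ be a ring. Then every $G_\delta$ subspace $X$ of $\Spec R$ is
homeomorphic to the prime spectrum of a locally nilpotent ring.
\end{theorem}

\begin{proof}
Write $X=\bigcap_nD(I_n)$, where $I_0\supseteq I_1\supseteq\cdots$ are
ideals. Put
\[
\tR=\bigoplus_{w\in M}I_{h(w)}\,w,\qquad
(au)(bv)=\begin{cases}ab\,uv,&\text{if }uv\in M,\\
0,&\text{otherwise}.\end{cases}
\]
This is an associative ring. It is locally nilpotent, because by (Z2), the
words of $M$ with a given bound on their letters have bounded length. We
call the elements $aw$ of $\tR$ \emph{monomials}.

For an ideal $J$ of $R$, put $J^*=\bigoplus_w(J\cap I_{h(w)})w$, an ideal
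of $\tR$. In a nonzero product $(au)(bv)$, one of $a$, $b$ lies in
$I_{h(uv)}$. Hence
\begin{equation}\label{Eq:Star}
J_1^*J_2^*\subseteq(J_1J_2)^*\qquad\text{and}\qquad
\bigl((J_1+J_2)^*\bigr)^2\subseteq J_1^*+J_2^*.
\end{equation}
We shall prove that $P\mapsto P^*$ is a homeomorphism from $X$ onto
$\Spec\tR$.

Let $P\in X$. Then $P^*$ is proper. Let $x,y\notin P^*$. Among the
monomials of $x$ (resp., $y$) with coefficient outside $P$, choose one,
$au$ (resp., $bv$), of maximal length. Choose $w$ as in (Z1). Since
$I_{h(w)}\not\subseteq P$, there exists $c\in I_{h(w)}$ such that
$acb\notin P$. The coefficient of $uwv$ in $x(cw)y$ is congruent to $acb$
modulo $P$. Thus $P^*$ is prime.

The set of all $P\in X$ such that $x\notin P^*$ is the union of the sets
$X\cap D(a)$, for the coefficients $a$ of $x$. Furthermore, $J\subseteq P$
if and only if $J^*\subseteq P^*$, because $I_0\not\subseteq P$. Hence
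$P\mapsto P^*$ is a topological embedding.

Now let $Q$ be a prime ideal of $\tR$. For any monomials $y,z\notin Q$,
there is a monomial $r$ such that $yrz\notin Q$. Moreover, if
$J^*\not\subseteq Q$, then no power of $J^*$ is contained in $Q$, so that
$J^*\setminus Q$ contains arbitrarily long monomials.

We first show that if $x\in Q$, then every monomial $y=aw$ of $x$ lies in
$Q$. Suppose that $y\notin Q$, and let $n$ bound the letters occurring in
$x$. By (Z2), there is a monomial $z\notin Q$ involving a letter larger
than $n$. Pick monomials $r$ and $r'$ such that $zryr'z\notin Q$, and let
$u$ and $v$ be the words of $zr$ and $r'z$. By (Z3), $w$ is the only word
$w'$ such that $h(w')\leq n$ and $uw'v\in M$. Hence
$zryr'z=zrxr'z\in Q$, a contradiction.

Next we show that $aw\in Q$ implies $(a)^*\subseteq Q$. Otherwise, by
(Z2), there is a monomial $y=c\,w'ww''\notin Q$ with $c\in(a)$. Pick
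monomials $r$ and $r'$ such that $yryr'y\notin Q$. Write $yr=c'u$,
$r'y=c''v$, and $c=\sum_is_iat_i$, with $s_i$ and $t_i$ in the unitization
of $R$. Both $u$ and $v$ contain the word of $y$, thus $h(uw')=h(u)$ and
$h(w''v)=h(v)$. It follows that all the factors in
\[
yryr'y=\sum_i(c's_i\,uw')(aw)(t_ic''\,w''v)
\]
belong to $\tR$. Hence $yryr'y\in Q$, a contradiction.

Put $P=\{a\in R\colon(a)^*\subseteq Q\}$. By (\ref{Eq:Star}), $P$ is an
ideal, and by the two previous paragraphs, $Q=P^*$. For each $n$, some
power of $\tR$ is contained in $I_n^*$, by (Z2); thus
$I_n\not\subseteq P$. Finally, $P$ is prime by (\ref{Eq:Star}). Therefore,
$P\in X$.
\end{proof}

\section{Representation of LCS-complete spaces}\label{S:Rep}

The following result supplies the compact open sets that Wehrung's Theorem
requires. Its proof adds countably many layers of approximating points, a
device from domain theory (compare \cite{Brec13} for countably based
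spaces).

\begin{proposition}\label{P:Alg}
Let $\kappa$ be an infinite cardinal and let $X$ be an LCS-complete space
of weight at most $\kappa$. Then there is a distributive algebraic lattice
$A$, with at most $\kappa$ compact elements, such that $X$ is homeomorphic
to a $G_\delta$ subspace of $\pt A$.
\end{proposition}

\begin{proof}
Write $X=\bigcap_kW_k$, where $W_0\supseteq W_1\supseteq\cdots$ are open
subsets of a locally compact sober space $Y$. There is a lattice $\cB$ of
open subsets of $Y$, of size at most $\kappa$ and containing
$\varnothing$, such that the sets
\[
T_k(u)=\{v\in\cB\colon v\ll u\cap W_k\}\qquad(u\in\cB,\ k<\omega)
\]
satisfy the following conditions:
\begin{itemize}
\item[(i)] The sets $u\cap X$, for $u\in\cB$, form a basis of $X$.

\item[(ii)] $T_k(u)$ covers $u\cap X$.

\item[(iii)] Every element of $T_k(u\cup u')$ is the union of an element
of $T_k(u)$ and an element of $T_k(u')$.
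\end{itemize}
Indeed, the lattice of all open sets satisfies these conditions, by local
compactness. Each instance of (ii) needs at most $\kappa$ witnesses,
because $X$ has weight at most $\kappa$. So one can close off in $\omega$
steps.

Let $A$ be the set of all sequences $(I_k)_{k<\omega}$ of ideals of the
lattice $\cB$ such that $T_k(u)\subseteq I_k$ whenever $n<k$ and
$u\in I_n$. By (iii), $A$ is a complete sublattice of the $\omega$-th
power of the ideal lattice of $\cB$, thus it is distributive. The least
element of $A$ whose $n$-th entry contains $u$ is
\[
[u,n]=(0,\dots,0,{\downarrow}u,T_{n+1}(u),T_{n+2}(u),\dots).
\]
These elements are compact, and every element of $A$ is a join of some of
them. Hence $A$ is algebraic, with at most $\kappa$ compact elements.

Let $e_k\in A$ have entries $0$ before the index $k$ and $\cB$ from $k$
on. For $x\in X$, put
\[
F_x=\{(I_k)_k\in A\colon x\in u\in I_n\text{ for some }u\text{ and }n\}.
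\]
By (i) and (ii), $F_x$ is a filter containing every $e_k$, and it is
clearly completely prime. Moreover, $[u,n]\in F_x$ if and only if
$x\in u$. Thus $x\mapsto F_x$ is a topological embedding. It remains to
prove that every $F\in\pt A$ containing all the $e_k$ has the form $F_x$.

Let $[u,n]\in F$ and let $k>n$. The element $[u,n]\wedge e_k$ of $F$ is
the join of all $[v,l]$ with $l\geq k$ and $v\in T_l(u)$. Hence
\begin{equation}\label{Eq:Round}
[v,l]\in F\quad\text{for some }l\geq k\text{ and }v\in T_l(u).
\end{equation}
Since $[v,l]\leq[u,m]$ for all $m<l$, and $k$ is arbitrary, the set
$G=\{u\in\cB\colon[u,n]\in F\}$ does not depend on $n$. It is a nonempty
upper subset of $\cB$ that omits $\varnothing$. Its complement is closed
under finite unions, because $[u\cup u',0]=[u,0]\vee[u',0]$. Furthermore,
$G$ is closed under finite intersections, because
$[v,l]\leq[u,0]\wedge[u',0]$ implies $v\subseteq u\cap u'$.

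By (\ref{Eq:Round}), $G$ generates a Scott-open filter of open subsets of
$Y$. This filter contains no element of the directed set $\cB\setminus G$,
so it does not contain $\bigcup(\cB\setminus G)$. By the Hofmann--Mislove
Theorem, there exists $x\in Y$ such that $G=\{u\in\cB\colon x\in u\}$. By
(\ref{Eq:Round}), $x$ lies in every $W_k$. Therefore, $x\in X$ and
$F=F_x$.
\end{proof}

\begin{theorem}\label{T:Main}
Let $X$ be a topological space of weight at most $\aleph_1$. Then the
following are equivalent:
\begin{itemize}
\item[\rm(i)] $X$ is homeomorphic to the prime spectrum of a ring.

\item[\rm(ii)] $X$ is LCS-complete.

\item[\rm(iii)] $X$ is homeomorphic to a $G_\delta$ subspace of the prime
spectrum of a regular ring.

\item[\rm(iv)] $X$ is homeomorphic to the prime spectrum of a locally
nilpotent ring.
\end{itemize}
\end{theorem}

\begin{proof}
By Theorem~\ref{T:Nec}, (i) implies (ii). Assume (ii), and let $A$ be
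given by Proposition~\ref{P:Alg} for $\kappa=\aleph_1$. By Wehrung's
Theorem, $A\cong\Id R$ for some regular ring $R$. Then $\pt A$ is
homeomorphic to $\Spec R$, and (iii) holds. By Theorem~\ref{T:Gdelta},
(iii) implies (iv), which trivially implies (i).
\end{proof}

For arbitrary weights, the same argument gives the following reduction:

\begin{corollary}\label{C:Red}
The following statements are equivalent:
\begin{itemize}
\item[\rm(i)] The prime spectra of rings are, up to homeomorphism, exactly
the LCS-complete spaces.

\item[\rm(ii)] Every distributive algebraic lattice is isomorphic to the
lattice of semiprime ideals of a ring.
\end{itemize}
\end{corollary}

\begin{proof}
Since prime spectra are sober, (ii) says that $\pt A$ is a prime spectrum
for every distributive algebraic lattice $A$. This is a special case of
(i). It implies (i), by Proposition~\ref{P:Alg} and Theorems
\ref{T:Gdelta} and \ref{T:Nec}.
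\end{proof}

\section{A prime spectrum of weight $\aleph_2$}\label{S:Ex}

We now show that conditions (i) and (iii) of Theorem~\ref{T:Main} are no
longer equivalent in weight $\aleph_2$.

Let $\Omega=\omega_2$, and let $\Lambda$ be the set of all triples of
distinct elements of $\Omega$. Say that $\tau=(i,j,k)\in\Lambda$
\emph{allows} a finite partial function $\varepsilon$ from $\Omega$ to
$\{0,1\}$, if each of the conditions
\[
\varepsilon(i)=\varepsilon(j),\qquad\varepsilon(j)=\varepsilon(k),\qquad
\varepsilon(i)\neq\varepsilon(k)
\]
holds whenever both of its sides are defined. Let $X_2$ be the disjoint
union of $2^\Omega$ and $\Lambda$, and put
\[
N(\varepsilon)=\{z\in2^\Omega\colon z\supseteq\varepsilon\}\cup
\{\tau\in\Lambda\colon\tau\text{ allows }\varepsilon\}.
\]
The singletons of $\Lambda$ and the sets $N(\varepsilon)\setminus\Theta$,
for finite $\Theta\subseteq\Lambda$, form a basis of a topology on $X_2$,
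of weight $\aleph_2$. In inclusions and intersections, we identify a
triple with the set of its entries.

\begin{lemma}\label{L:Comp}
Every set $N(\varepsilon)$ is compact. In particular, $X_2$ is compact.
\end{lemma}

\begin{proof}
In any cover of $N(\varepsilon)$ by basic open sets, finitely many sets
$N(\varepsilon_t)\setminus\Theta_t$ cover $N(\varepsilon)\cap2^\Omega$.
Let $F$ be a finite set containing the domains of $\varepsilon$ and of the
$\varepsilon_t$. If $\tau$ allows $\varepsilon$ and $\tau\not\subseteq F$,
then $\tau$ allows some extension of $\varepsilon$ to $F$. This extension
contains some $\varepsilon_t$, thus $\tau\in N(\varepsilon_t)$. Hence only
finitely many points remain to be covered.
\end{proof}

\begin{proposition}\label{P:Ex}
For every field $\mathbb F$, the space $X_2$ is homeomorphic to the prime
spectrum of a unital $\mathbb F$-algebra.
\end{proposition}

\begin{proof}
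Let $C$ be the algebra of all locally constant functions from $2^\Omega$
to $\mathbb F$, with coordinate functions $x_l$ ($l\in\Omega$). Embed
$M_2(C)$ unitally into a simple unital algebra $E$, for example an
infinite tensor power of $M_2(\mathbb F)$. Define $a_l\in E^\Lambda$ as
follows. For $\tau=(i,j,k)$, put $a_l(\tau)=x_l\cdot1$ if $l\notin\tau$,
and
\[
a_i(\tau)=\begin{pmatrix}1&0\\0&0\end{pmatrix},\qquad
a_j(\tau)=\begin{pmatrix}1&0\\1&0\end{pmatrix},\qquad
a_k(\tau)=\begin{pmatrix}0&1\\0&1\end{pmatrix}.
\]
Let $I$ be the ideal of all finitely supported elements of $E^\Lambda$,
and let $R$ be the unital subalgebra generated by $I$ and the $a_l$.

The matrices indexed by $\{i,j\}$, by $\{j,k\}$, and by $\{i,k\}$ have the
common eigenvectors $(0,1)$, $(1,1)$, and $(1,0)$, respectively. So each
pair is simultaneously triangularizable, and its two pairs of diagonal
entries are the two assignments allowed by $\tau$.

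Thus let $F\subseteq\Omega$ be finite, with $\tau\not\subseteq F$. After a
change of basis over $\mathbb F$, all the matrices $f(a)(\tau)$, for
noncommutative polynomials $f$ in the variables indexed by $F$, are upper
triangular over $C$. Moreover,
\begin{equation}\label{Eq:Diag}
\begin{gathered}
f(a)(\tau)\text{ has zero diagonal if and only if}\\
f(\varepsilon)=0\text{ for all }\varepsilon\in2^F\text{ allowed by }\tau.
\end{gathered}
\end{equation}

If $\tau$ is disjoint from $F$, then $f(a)(\tau)=f(x)\cdot1$. Hence there
is a surjective homomorphism $\pi\colon R\to C$ that vanishes on $I$ and
sends $a_l$ to $x_l$. By (\ref{Eq:Diag}), $(\ker\pi)^2\subseteq I$. So the
prime ideals containing $I$ correspond to the points of
$\Spec C=2^\Omega$. The other prime ideals are the kernels of the
projections onto $E$, and they correspond to the points of $\Lambda$. We
identify $\Spec R$ with $X_2$ as a set.

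The points of $\Lambda$ are isolated in both topologies. Let
$r\in f(a)+I$, with $f$ and $F$ as above, and let
$z\in D(r)\cap2^\Omega$. By (\ref{Eq:Diag}), $D(r)$ contains $N(z|_F)$, up
to finitely many points of $\Lambda$. So $D(r)$ is open in $X_2$.
Conversely, let $\varepsilon\in2^F$, and let $f$ represent the
characteristic function of $\varepsilon$ on $2^F$. By (\ref{Eq:Diag}),
$D(f(a)^2)$ differs from $N(\varepsilon)$ by finitely many points of
$\Lambda$. By adding suitable elements of $I$ to $f(a)^2$, we obtain all
the sets $N(\varepsilon)\setminus\Theta$.
\end{proof}

The obstruction below is a triangle inequality, of the kind that defines
F. Wehrung's Uniform Refinement Property \cite{Wehr99}. As in
\cite{Wehr98}, it is contradicted by Kuratowski's free set argument
\cite{Kura51}.

\begin{theorem}\label{T:Ex}
The space $X_2$ is not homeomorphic to a $G_\delta$ subspace of the prime
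spectrum of any regular ring.
\end{theorem}

\begin{proof}
Suppose that $X_2$ is a $G_\delta$ subspace of $\Spec R$, with $R$
regular. Since $X_2$ is compact, it is the intersection of a descending
sequence of sets $D(r_n)$.

For $i\in\Omega$ and $\nu<2$, choose an ideal $I_{i\nu}$ such that
$X_2\cap D(I_{i\nu})=N(i\mapsto\nu)$. Then $D(I_{i0}+I_{i1})$ contains
$X_2$. By the Hofmann--Mislove Theorem, it contains some $D(r_n)$, that
is, $r_n\in I_{i0}+I_{i1}$. The same $n$ works for all $i$ in a set
$\Omega'$ of size $\aleph_2$, and we may assume that $n=0$. For
$i\in\Omega'$, pick $a_i\in I_{i1}$ such that $r_0-a_i\in I_{i0}$. Modulo
the prime ideal $z\in2^\Omega$, we have $a_i\equiv r_0$ if $z(i)=1$, and
$a_i\equiv0$ if $z(i)=0$.

Since $r_{n+1}\in(r_n)$ and $r_{n+1}\in r_{n+1}Rr_{n+1}$, there is a map
$\lambda_n\colon R\to(r_{n+1})$, of the form $y\mapsto\sum_tu_tyv_t$, such
that $\lambda_n(r_n)=r_{n+1}$. For $y\in R$, put $y^{(0)}=y$,
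$y^{(n+1)}=\lambda_n(y^{(n)})$, and
\[
K(y)=\bigcap_{n<\omega}D(y^{(n)}).
\]
This is a descending intersection of compact open sets, thus $K(y)$ is a
compact $G_\delta$ subset of $X_2$. Since the $\lambda_n$ are additive,
the sets $K_{ij}=K(a_i-a_j)$ satisfy
\begin{equation}\label{Eq:Tri}
K_{ik}\subseteq K_{ij}\cup K_{jk}.
\end{equation}

For distinct $i,j\in\Omega'$, put
\[
N_{ij}=N(i\mapsto0,\,j\mapsto1)\cup N(i\mapsto1,\,j\mapsto0).
\]
Modulo $z\in2^\Omega$, the element $(a_i-a_j)^{(n)}$ is congruent to $0$
if $z(i)=z(j)$, and to $\pm r_n$ otherwise. Hence $K_{ij}$ and $N_{ij}$
have the same intersection with $2^\Omega$.

Every compact subset of $\Lambda$ is finite. Since $K_{ij}$ is compact and
$N_{ij}$ is open, $K_{ij}\setminus N_{ij}$ is finite. Since $N_{ij}$ is
compact and $K_{ij}$ is a $G_\delta$, the set $N_{ij}\setminus K_{ij}$ is
countable. Let $\Phi(i,j)$ (resp., $\Gamma(i,j)$) be the set of all
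entries of the triples in the first (resp., second) of these differences.

Choose disjoint subsets $\Omega_0$, $\Omega_1$, $\Omega_2$ of $\Omega'$,
of sizes $\aleph_0$, $\aleph_1$, $\aleph_2$. Then choose, in this order,
\[
j\in\Omega_2\setminus\bigcup_{i'\in\Omega_0,\ k'\in\Omega_1}\Gamma(i',k'),
\qquad k\in\Omega_1\setminus\bigcup_{i'\in\Omega_0}\Phi(i',j),\qquad
i\in\Omega_0\setminus\Phi(j,k).
\]
The triple $(i,j,k)$ belongs to $N_{ik}$, and to neither $N_{ij}$ nor
$N_{jk}$. By the choice of $j$, it belongs to $K_{ik}$. By the choice of
$k$ and $i$, it belongs to neither $K_{ij}$ nor $K_{jk}$. This contradicts
(\ref{Eq:Tri}).
\end{proof}

In particular, the open subsets of $X_2$ form a distributive algebraic
lattice that is the lattice of semiprime ideals of a unital ring, but not
the ideal lattice of a regular ring. Hence the failure of Wehrung's
Theorem at $\aleph_2$ does not by itself refute the statements of
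Corollary~\ref{C:Red}.

\end{document}
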